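\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Cyc}{C_{2\ell}^{(r)}}
\newcommand{\Gnp}{G_{n,p}^{(r)}}

\title{A short proof of the random Tur\'an theorem for linear even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(\Gnp,\Cyc)$ be the size of a largest subgraph of the random $r$-uniform hypergraph that contains no linear cycle of length $2\ell$. For $r\ge4$ and $\ell\ge2$, Mubayi and Yepremyan, and independently Nie, found its order of magnitude up to polylogarithmic factors. We give a short, self-contained proof of their theorem, in the slightly sharper form
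$\ex(\Gnp,\Cyc)=O\big(pn^{r-1}+n^{1+1/(2\ell-1)}(\log n)^2\big)$ for all $p$. The earlier proofs regularize the host hypergraph and then invoke the balanced supersaturation theorem of Morris and Saxton. We replace both steps by one weighted count of closed walks, with vertex weights chosen to make the count as small as possible.
\end{abstract}

\section{Introduction}

For $r$-uniform hypergraphs ($r$-graphs) $G$ and $H$, let $\ex(G,H)$ be the largest size of a subgraph of $G$ with no copy of $H$. Complete $G$ gives the classical Tur\'an problem. The random Tur\'an problem takes $G=\Gnp$, which contains each $r$-subset of $[n]$ independently with probability $p$. Conlon and Gowers~\cite{CG} and Schacht~\cite{S} settled it when $H$ is not $r$-partite. Among bipartite graphs, the even cycles have received particular attention, in work of Haxell, Kohayakawa and \L uczak~\cite{HKL}, Kohayakawa, Kreuter and Steger~\cite{KKS}, and Morris and Saxton~\cite{MS}.

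The linear cycle $\Cyc$ has distinct vertices $x_1,\dots,x_{2\ell}$ and edges $e_1,\dots,e_{2\ell}$, where $e_i$ consists of $x_i$, $x_{i+1}$ (indices modulo $2\ell$) and $r-2$ further vertices that lie in no other edge. Following a first bound in~\cite{MY20}, Mubayi and Yepremyan~\cite{MY} and Nie~\cite{Nie} independently proved the next theorem.

\begin{theorem}[\cite{MY,Nie}]\label{thm:known}
For every $\ell\ge2$ and $r\ge4$ there is $c>0$ such that, if $p\ge n^{-(r-2)+\frac1{2\ell-1}}(\log n)^{c}$, then a.a.s.
\[
\ex\big(\Gnp,\Cyc\big)\le pn^{r-1}(\log n)^c .
\]
\end{theorem}

Nie's version gives the upper bound $O(pn^{r-1})$ once $p\ge n^{-(r-2)+\frac1{2\ell-1}}(\log n)^{2r-2}$.

Both proofs combine the container method~\cite{BMS,ST} with \emph{balanced supersaturation}: a dense $r$-graph has a family of cycles that does not concentrate on any small set of edges. Such statements also underlie the enumeration of $\Cyc$-free hypergraphs~\cite{BNS,BGM}. Mubayi and Yepremyan obtain theirs by passing to an $r$-partite subgraph, regularizing all pair codegrees, and locating a dense shadow graph. Nie uses induction on $r$ and a case distinction on codegrees. Nie and Spiro~\cite{NS} extended both approaches to other expansions. Each of these arguments starts from the balanced supersaturation theorem for graph cycles, itself a substantial result of Morris and Saxton~\cite{MS}. Jiang and Longbrake~\cite{JL} later derived that theorem from ordinary supersaturation, by vertex sampling and greedy selection.

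Here we prove Theorem~\ref{thm:known} from scratch, with no regularization and no supersaturation theorem for graphs. The required distribution on cycles is written down directly, and all of its codegree bounds come from one estimate on powers of a symmetric matrix. The container lemma that we need is short enough to be proved in full.

Several ingredients are borrowed. The plan of finding cycles among pairs of suitable codegree and extending them to hyperedges is that of~\cite{MY20,MY}. Counting closed walks and discarding the degenerate ones by convexity is a method of Janzer~\cite{J}, developed further by Kim, Lee, Liu and Tran~\cite{KLLT}. Janzer and Sudakov~\cite{JS} weighted closed walks by reciprocal degrees and bounded their total weight below by an eigenvalue. Our containers are those of Campos and Samotij~\cite{CS}. The step that we have not found elsewhere is to choose the vertex weights by minimization, so that the weighted closed walks are already balanced. It is explained at the start of Section~\ref{sec:proof}.

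\section{Notation}

We identify a hypergraph with its set of edges. In an $r$-graph $G$, the number of edges containing $u$ is $d(u)$, and the number containing two distinct vertices $u,v$ is $d(u,v)$. A set of vertices is \emph{independent} if it contains no edge. For a finite set $V$, the random set $V_q$ contains each element of $V$ independently with probability $q$.

Implicit constants depend only on $r$ and $\ell$, and $n$ is always large in terms of $r$ and $\ell$. We write $a\ll b$ if $a/b\to0$, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$. We abbreviate
\[
k=2\ell,\qquad \lambda=n^{1/(k-1)} .
\]

\section{Main result}

The following bound contains Theorem~\ref{thm:known}. It also lowers the exponent $2r-2$ in Nie's version to $2$.

\begin{theorem}\label{thm:main}
For every $\ell\ge2$ and $r\ge4$ there is $A>0$ such that, for all large $n$ and every $p\in[0,1]$, with probability at least $1-\ee^{-n}$,
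\[
\ex\big(\Gnp,\Cyc\big)\le A\left(pn^{r-1}+n^{1+\frac1{2\ell-1}}(\log n)^2\right).
\]
\end{theorem}

In the usual monotone coupling, the bound holds a.a.s.\ for all $p$ at once, with $2A$ in place of $A$: apply it to $p=2^{-i}$ for $0\le i\le r\log_2n$. Together with the standard lower bounds, it recovers the three ranges described in~\cite{MY,Nie}.

\begin{theorem}\label{thm:ranges}
Let $\ell\ge2$ and $r\ge4$, and put $p_0=n^{-(r-1)+\frac1{2\ell-1}}$ and $p_1=n^{-(r-2)+\frac1{2\ell-1}}(\log n)^2$. Then a.a.s.
\[
\ex\big(\Gnp,\Cyc\big)=
\begin{cases}
(1-o(1))\,p\binom nr, & \text{if } n^{-r}\ll p\ll p_0,\\[2pt]
n^{1+\frac1{2\ell-1}+o(1)}, & \text{if } p_0/\log n\le p\le p_1,\\[2pt]
\Theta(pn^{r-1}), & \text{if } p\ge p_1,
\end{cases}
\]
where the error term in the exponent is $O(\log\log n/\log n)$.
\end{theorem}

\begin{proof}
The first case is Proposition~\ref{prop:deletion}. Applying it at $p_0/\log n$ and using monotonicity in $p$ gives the lower bound $\Omega(n^{1+1/(2\ell-1)}/\log n)$ in the second case. The lower bound in the third case is Proposition~\ref{prop:star}. The upper bounds in the last two cases follow from Theorem~\ref{thm:main}.
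\end{proof}

\section{Tools}

Our only tool is a container lemma that follows from the work of Campos and Samotij~\cite{CS}. It makes no assumption on the degrees of single vertices, which spares us a balancing step later. We build the containers as in their hard-core argument and bound their size by a second moment.

\begin{lemma}\label{lem:containers}
For all $k\ge2$ and $L>0$ there is $\delta>0$ with the following property. Let $\mathcal H$ be a $k$-graph on a nonempty finite set $V$, and let $0<q\le1/2$. Suppose that for every $C\subseteq V$ with $|C|>|V|/2$ there is a random edge $T$ of $\mathcal H$, contained in $C$, such that
\begin{equation}\label{eq:spread}
\Prob(\sigma\subseteq T)\le \frac{Lq^{|\sigma|-1}}{|C|}\qquad\text{whenever }|\sigma|\ge2 .
\end{equation}
Then there is a family of at most $(|V|+1)^{2q|V|/\delta}$ subsets of $V$, each of size at most $|V|/2$, such that every independent set of $\mathcal H$ lies in one of them.
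\end{lemma}

\begin{proof}
Fix $0<\delta<(k+2^kL)^{-2}$. For $S\subseteq V$, define
\[
Z(S)=\Prob(S\cup V_q\text{ is independent}),\qquad
C(S)=\{v\in V: Z(S\cup\{v\})\ge(1-\delta)Z(S)\}.
\]
Given an independent set $I$, take a maximal $S\subseteq I$ with $Z(S)\le(1-\delta)^{|S|}$; the empty set satisfies this inequality. Maximality gives $I\subseteq C(S)$. Also $Z(S)\ge\Prob(V_q=\emptyset)\ge\ee^{-2q|V|}$, so $|S|\le2q|V|/\delta$. There are at most $(|V|+1)^{2q|V|/\delta}$ sets of this size. It remains to show that $C=C(S)$ has at most $|V|/2$ elements.

Let $X$ be distributed as $V_q$ conditioned on $S\cup V_q$ being independent, and reveal $X$ one element at a time. Subsets of independent sets are independent, so at each step the conditional probability of including the next element is at most $q$. We can therefore couple $X$ with a copy $Y$ of $V_q$ so that $X\subseteq Y$. For $v\in C$,
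\[
\Prob(v\in Y\setminus X)=q-q\,\frac{Z(S\cup\{v\})}{Z(S)}\le\delta q .
\]

Suppose that $|C|>|V|/2$, and let $\mu$ be the distribution of the random edge $T$ in~\eqref{eq:spread}. Put $m_v=\Prob(v\in T)$ and $M_v=\sum_{F\ni v}\mu(F)\one[F\subseteq Y]$. Grouping the edges $F'$ below according to $\sigma=F\cap F'$, and using~\eqref{eq:spread} unless $\sigma=\{v\}$, we get
\[
\E M_v^2=\sum_{F,F'\ni v}\mu(F)\mu(F')\,q^{2k-|F\cap F'|}\le q^{2k-1}m_v\left(m_v+\frac{2^kL}{|C|}\right).
\]
As $X$ is independent, every edge contained in $Y$ meets $Y\setminus X$. By the Cauchy--Schwarz inequality,
\[
q^k=\E\sum_F\mu(F)\one[F\subseteq Y]
\le\sum_{v\in C}\E\big(\one[v\in Y\setminus X]\,M_v\big)
\le\sqrt\delta\,q^k\sum_{v\in C}\left(m_v+\frac{2^kL}{|C|}\right).
\]
The last sum equals $k+2^kL$, which contradicts the choice of $\delta$.
\end{proof}

\section{Proof}\label{sec:proof}

We must find a random cycle satisfying~\eqref{eq:spread} in every $r$-graph with at least $Kn^{r-1}$ edges, for a large constant $K$. We give each vertex $u$ a weight $f(u)$ and choose a cycle through $x_1,\dots,x_k$ with probability proportional to $1/(f(x_1)\cdots f(x_k))$. If $f$ is simply the degree, most of the probability may fall on a small dense part of the hypergraph. To prevent this, we add a fixed amount of extra weight and place it so as to minimize the total weight of closed walks. At the minimum, no vertex carries much more than its share of the closed walks of length $k$. Walks of length two are controlled by a codegree condition, and the spectral theorem interpolates between these two lengths.

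\bigskip
\noindent{\bf Part 1. Balanced supersaturation}

\begin{theorem}\label{thm:supersat}
For every $\ell\ge2$ and $r\ge4$ there are $K,L\ge1$ such that the following holds for large $n$. Every $r$-graph $G$ on $[n]$ with $N\ge Kn^{r-1}$ edges has a random copy $T\subseteq G$ of $\Cyc$ such that
\[
\Prob(\sigma\subseteq T)\le\frac LN\left(\frac{\lambda n}N\right)^{|\sigma|-1}\qquad\text{for all $\sigma\subseteq G$ with $|\sigma|\ge2$.}
\]
\end{theorem}

\begin{proof}
Let $K=2(kr+r^{r-1})$ and $D=N/n$, so that $N=\lambda^{k-1}D$. Call a pair of distinct vertices $u,v$ \emph{good} if
\[
2kr\,n^{r-3}\le d(u,v)\le\lambda^{-\ell}\min\{d(u),d(v)\}.
\]

\begin{claim}\label{cl:good}
At least $N/2$ edges contain a good pair.
\end{claim}

\begin{proof}
At most $kr\,n^{r-1}$ edges contain a pair that violates the lower bound. In any other edge without a good pair, let $u$ be a vertex of least degree. Each of the other $r-1$ vertices $v$ of the edge satisfies $d(u,v)>\lambda^{-\ell}d(u)$. For a given $u$ there are at most $r\lambda^\ell$ such $v$, because $\sum_{v\ne u}d(u,v)=(r-1)d(u)$. Since $\ell\ge2$ and $r\ge4$,
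\begin{equation}\label{eq:four}
\lambda^\ell\le n^{2/3}\le n^{(r-2)/(r-1)} .
\end{equation}
Hence there are at most $n(r\lambda^\ell)^{r-1}\le r^{r-1}n^{r-1}$ edges of this second kind.
\end{proof}

Set $w(u,v)=d(u,v)$ for good pairs, and $w(u,v)=0$ otherwise, including when $u=v$. By Claim~\ref{cl:good}, the sum of $w(u,v)$ over ordered pairs is at least $N$. Let $g(u)=(r-1)d(u)+D$, and call $f:[n]\to\mathbb R$ \emph{admissible} if
\[
f(u)\ge g(u)\ \text{ for all }u,\qquad\text{and}\qquad\sum_uf(u)=r^2N .
\]
Since $\sum_ug(u)=r^2N-(r-1)N$, the admissible functions form a nonempty compact set. Each of them satisfies
\begin{equation}\label{eq:f}
f(u)\ge D,\qquad\sum_vw(u,v)\le f(u),\qquad w(u,v)\le\lambda^{-\ell}f(u).
\end{equation}
Let $B$ be the symmetric matrix with entries $w(u,v)/\sqrt{f(u)f(v)}$. For $a\ge1$, define
\[
W_a(u,v)=\frac{B^a(u,v)}{\sqrt{f(u)f(v)}}
=\sum_{\substack{x_0,\dots,x_a\\x_0=u,\ x_a=v}}\frac{w(x_0,x_1)\cdots w(x_{a-1},x_a)}{f(x_0)f(x_1)\cdots f(x_a)},
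\]
and, with indices modulo $k$,
\begin{equation}\label{eq:t}
t=\operatorname{tr}B^k=\sum_uf(u)W_k(u,u)=\sum_{x_1,\dots,x_k}\ \prod_{i=1}^k\frac{w(x_i,x_{i+1})}{f(x_i)} .
\end{equation}
From now on, $f$ is an admissible function that \emph{minimizes} $t$.

\begin{claim}\label{cl:walks}
For all vertices $u$ and $v$:
\begin{itemize}
\item[\rm(P1)] $t\ge r^{-2k}$;
\item[\rm(P2)] $W_a(u,v)\le\lambda^{-\ell}/f(v)\le\lambda^{-\ell}/D$ for every $a\ge1$;
\item[\rm(P3)] $W_k(u,u)\le t/N$;
\item[\rm(P4)] $W_a(u,v)\le(1+t)\lambda^{-a}/D$ for $1\le a\le k-2$.
\end{itemize}
\end{claim}

\begin{proof}
The Rayleigh quotient of $B$ at the vector $\sqrt f$ is $\sum_{u,v}w(u,v)/\sum_uf(u)\ge r^{-2}$. So $B$ has an eigenvalue at least $r^{-2}$, and (P1) follows because $k$ is even.

For $a=1$, (P2) is immediate from~\eqref{eq:f}. It follows for all $a$ by induction, since
$W_{a+1}(u,v)=\sum_x\frac{w(u,x)}{f(u)}W_a(x,v)$ and the coefficients sum to at most $1$.

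For (P3), differentiate the last expression in~\eqref{eq:t} to get $\partial t/\partial f(u)=-kW_k(u,u)$. Let $U=\{u:f(u)>g(u)\}$. Moving a little weight from $u\in U$ to any other vertex keeps $f$ admissible, so it cannot decrease $t$. Thus every $u\in U$ has $W_k(u,u)=\kappa$, where $\kappa=\max_xW_k(x,x)$. Consequently
\[
t\ge\kappa\sum_{u\in U}f(u)\ge\kappa\sum_u\big(f(u)-g(u)\big)\ge\kappa N .
\]

For $a=1$, (P4) follows from (P2), so let $2\le a\le k-2$. Take an orthonormal eigenbasis $(\phi_i)$ of $B$ with eigenvalues $\theta_i$, and put $\psi_i(u)=\phi_i(u)/\sqrt{f(u)}$. Then $W_b(u,v)=\sum_i\theta_i^b\psi_i(u)\psi_i(v)$ for every $b\ge1$. Every real $\theta$ satisfies
\[
|\theta|^a\le\lambda^{1-a/2}\,\theta^2+\lambda^{\ell-a/2}\,\theta^k ,
\]
as the first term suffices when $|\theta|\le\lambda^{-1/2}$ and the second suffices otherwise. By Cauchy--Schwarz, (P2) and (P3),
\begin{align*}
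W_a(u,v)\le\max_x\sum_i|\theta_i|^a\psi_i(x)^2
&\le\max_x\left(\lambda^{1-a/2}W_2(x,x)+\lambda^{\ell-a/2}W_k(x,x)\right)\\
&\le(1+t)\,\lambda^{1-\ell-a/2}/D .
\end{align*}
Finally, $1-\ell-a/2\le-a$ because $a\le2\ell-2$.
\end{proof}

A \emph{tour} is a sequence $(x_1,e_1,\dots,x_k,e_k)$ in which each $\{x_i,x_{i+1}\}$ is a good pair and $e_i$ is an edge of $G$ containing it. Its \emph{weight} is $1/(f(x_1)\cdots f(x_k))$. By~\eqref{eq:t}, the tours have total weight $t$. A tour is \emph{proper} if the $x_i$ are distinct and the sets $e_i\setminus\{x_i,x_{i+1}\}$ are disjoint from each other and from $\{x_1,\dots,x_k\}$. The edges of a proper tour form a copy of $\Cyc$.

\begin{claim}\label{cl:proper}
The proper tours have total weight at least $2^{-k-1}t$.
\end{claim}

\begin{proof}
Consecutive vertices of a tour are distinct. For indices $i,j$ at cyclic distance $a$, where $2\le a\le\ell$, the tours with $x_i=x_j$ have total weight
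\[
\sum_uf(u)^2\,W_a(u,u)\,W_{k-a}(u,u)
\le\lambda^{-\ell}\cdot r^2N\cdot\frac{(1+t)\lambda^{a-k}}D
=r^2(1+t)\lambda^{a-\ell-1},
\]
by (P2) and (P4). This is $O(t/\lambda)$ by (P1). So for large $n$, the tours with distinct $x_1,\dots,x_k$ have total weight at least $t/2$.

Fix distinct $x_1,\dots,x_k$ whose consecutive pairs are good, and choose $e_1,\dots,e_k$ in turn. To keep the tour proper, $e_i$ must avoid fewer than $kr$ vertices outside $\{x_i,x_{i+1}\}$. Each of them rules out at most $n^{r-3}$ edges. As $d(x_i,x_{i+1})\ge2kr\,n^{r-3}$, at least half of the choices remain at every step.
\end{proof}

Choose a proper tour with probability proportional to its weight, and let $T$ be its set of edges. Let $\sigma$ consist of $j$ edges, where $2\le j\le k$; larger sets never lie in $T$. There are at most $(kr^2)^k$ ways to assign to each edge of $\sigma$ its index $i$ in a tour and the vertices $x_i,x_{i+1}$. Fix one assignment. We bound the weight of all tours that agree with it.

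The unassigned indices form $c$ maximal cyclic intervals, of lengths $a_1\ge\dots\ge a_c$ with sum $k-j$. (If $j=k$, then $c=0$.) An interval of length $a$ is a walk between two fixed vertices $u$ and $v$. Summing over this walk and its edges gives the factor $W_a(u,v)$, which includes the terms $1/f$ for all $a+1$ of its vertices. This leaves $k-\sum_s(a_s+1)=j-c$ fixed vertices, each contributing a factor at most $1/D$.

Since $j\ge2$, we have $a_1\le k-2$, so (P4) applies to the longest interval. Every other interval has $a_s\le\ell$, so its factor is at most $\lambda^{-a_s}/D$ by (P2). The total weight is therefore at most
\[
(1+t)\,D^{-(j-c)}\prod_{s=1}^c\frac{\lambda^{-a_s}}D
=(1+t)\,D^{-j}\lambda^{j-k}
=\frac{1+t}N\left(\frac{\lambda n}N\right)^{j-1}.
\]
By Claim~\ref{cl:proper} and (P1), the theorem holds with $L=2^{k+1}(kr^2)^k(1+r^{2k})$.
\end{proof}

\bigskip
\noindent{\bf Part 2. Containers}

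\begin{theorem}\label{thm:family}
Let $\ell\ge2$ and $r\ge4$. For large $n$, there is a family $\mathcal G$ of $r$-graphs on $[n]$, each with $O(n^{r-1})$ edges, such that $\log|\mathcal G|=O(\lambda n(\log n)^2)$ and every $\Cyc$-free $r$-graph on $[n]$ is contained in a member of $\mathcal G$.
\end{theorem}

\begin{proof}
Take $K$ and $L$ from Theorem~\ref{thm:supersat}, and let $G$ be an $r$-graph on $[n]$ with $N>2Kn^{r-1}$ edges. Let $\mathcal H$ be the $k$-graph on $V=G$ whose edges are the copies of $\Cyc$, and let $q=2\lambda n/N\le1/2$. Every $C\subseteq G$ with $|C|>N/2$ has $|C|>Kn^{r-1}$ and $\lambda n/|C|\le q$, so Theorem~\ref{thm:supersat} applied to $C$ gives~\eqref{eq:spread}. By Lemma~\ref{lem:containers}, there are at most
\[
(N+1)^{4\lambda n/\delta}=\exp\big(O(\lambda n\log n)\big)
\]
subgraphs of $G$, each with at most $N/2$ edges, such that every $\Cyc$-free subgraph of $G$ lies in one of them.

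Start with the complete $r$-graph on $[n]$. In each round, replace every $r$-graph with more than $2Kn^{r-1}$ edges by these subgraphs. The process stops after at most $\lceil\log_2n\rceil$ rounds, and the resulting family is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mathcal G$ from Theorem~\ref{thm:family}, and let $M=O(n^{r-1})$ be the largest size of a member. Put
\[
m=\big\lceil\ee^2pM+\log|\mathcal G|+n\big\rceil=O\big(pn^{r-1}+\lambda n(\log n)^2\big).
\]
If $\Gnp$ has a $\Cyc$-free subgraph with $m$ edges, then it contains $m$ edges of some member of $\mathcal G$. This has probability at most
\[
|\mathcal G|\binom Mmp^m\le|\mathcal G|\left(\frac{\ee pM}m\right)^m\le|\mathcal G|\,\ee^{-m}\le\ee^{-n}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}

We include the two standard constructions used for Theorem~\ref{thm:ranges}; see also~\cite{MY,Nie}.

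\begin{proposition}\label{prop:deletion}
If $n^{-r}\ll p\ll p_0=n^{-(r-1)+\frac1{2\ell-1}}$, then a.a.s.\ $\ex(\Gnp,\Cyc)=(1-o(1))p\binom nr$.
\end{proposition}

\begin{proof}
By Chebyshev's inequality, $\Gnp$ a.a.s.\ has $(1+o(1))p\binom nr$ edges. The expected number of copies of $\Cyc$ is at most $n^{k(r-1)}p^k=pn^r(p/p_0)^{k-1}$. By Markov's inequality there are a.a.s.\ $o(pn^r)$ copies, and we remove one edge from each.
\end{proof}

\begin{proposition}\label{prop:star}
If $p\gg n^{-(r-1)}$, then a.a.s.\ $\ex(\Gnp,\Cyc)\ge(1-o(1))p\binom{n-1}{r-1}$.
\end{proposition}

\begin{proof}
No vertex lies in all edges of $\Cyc$, so the edges of $\Gnp$ through a fixed vertex form a $\Cyc$-free subgraph. Its size is binomial with mean $p\binom{n-1}{r-1}\to\infty$, and Chebyshev's inequality applies.
\end{proof}

\section{Concluding remarks}

The assumption $r\ge4$, as opposed to $r\ge3$, is used only in~\eqref{eq:four}. For $r=3$, the proof of Claim~\ref{cl:good} needs $N\ge K\lambda n^2$ rather than $N\ge Kn^2$. Our argument therefore does not settle the conjecture of Mubayi and Yepremyan~\cite{MY} on $\ex(G_{n,p}^{(3)},C_4^{(3)})$. The best bounds that we know for $r=3$ are Nie's~\cite{Nie}.

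We also leave open the correct power of $\log n$ in the middle range of Theorem~\ref{thm:ranges}. In our upper bound, one logarithm comes from counting the sets $S$ in Lemma~\ref{lem:containers}, and the other from the number of rounds in Theorem~\ref{thm:family}.

\end{document}
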